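\documentclass[onecolumn,prl,aps]{revtex4}
\usepackage{amsmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Critical relaxation of driven lattice gases from the ground state}

Albano and Saracco (AS)~\cite{as} simulated several driven lattice gases
relaxing at the critical temperature from the ground state, a single strip
parallel to the drive. They fitted the order parameter to
$OP\sim t^{-\beta/\nu_\bot z}$ and its temperature derivative to
$t^{c_\bot}$, with $c_\bot=(1-\beta)/\nu_\bot z$ and $z=z_\parallel$.
Caracciolo, Gambassi, Gubinelli, and Pelissetto (CGGP)~\cite{cggp} objected
that $z$ should be $z_\bot$. With that choice the decay exponent matches the
field theory of Ref.~\cite{jslc}, but the measured $c_\bot$ is about twice
the value given by either that theory or its competitor~\cite{garrido}.
AS replied that their data require $z\approx2$~\cite{reply}.
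Later studies clarified the relaxation from disordered
states~\cite{dt,basu}. For the strip, finite-size effects have been
suspected~\cite{fss}, and a size dependence has been seen in simulations of
the undriven gas~\cite{dong}, but to our knowledge the relaxation law has not
been found.

Here we show that neither choice of $z$ is correct. Because particles are
conserved, the width $\ell=L_\bot/2$ of the strip never drops out, and for
reduced temperature $\tau\ge0$ one has
\begin{equation}
OP\simeq(\ell^2/t)^{\beta/\gamma}\,
\Psi\big(\tau\,(t/\ell^2)^{1/\gamma}\big),
\qquad \ell^2\ll t\ll\ell^{z_\bot}.
\label{main}
\end{equation}
Since $\gamma=\nu_\bot(z_\bot-2)$, the exponent measured by AS is
$z=z_\bot-2$. We first prove that both earlier laws fail in every lattice gas
of this kind. We then derive Eq.~(\ref{main}) for both field theories,
assuming local stationarity and static scaling. Finally we prove it without
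these assumptions, over the whole time window and with the exact amplitude,
for the driven lattice gas in the fast-rate limit~\cite{vbs,klsz}.

We begin with conservation alone. Let $m_i$ be the magnetization per site of
the $i$-th row parallel to the drive, and let $\langle\cdot\rangle$ be the
average over the $L_\bot$ rows of the periodic lattice. Then
$OP=\langle|m|\rangle$. Initially $m_i=1$ for $1\le i\le\ell$ and $m_i=-1$
otherwise. Suppose that the dynamics consists of nearest-neighbor exchanges,
with rate at most $\Lambda$ on each transverse bond. We have
$OP\ge\langle m(0)m(t)\rangle$. This overlap changes only through exchanges
on the $2L_\parallel$ bonds that cross the initial interfaces, each time by
$4/(L_\parallel L_\bot)$. Hence, for every temperature and drive,
\begin{equation}
{\rm E}[OP(t)]\ge 1-8\Lambda t/L_\bot .
\label{bound}
\end{equation}
In the thermodynamic limit $OP=1$ at all times. The decaying,
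size-independent limit from which AS and CGGP read off their exponents does
not exist.

To find what replaces it, average either Langevin equation (Eqs.~(1) and (2)
of AS) over the noise and along the drive. All longitudinal terms disappear,
including the current. What remains is $\partial_tm=\partial_\bot^2\mu$,
where $\mu$ is the mean of
$\tau_\bot\phi+g\phi^3/6-\partial_\bot^2\phi$. Local stationarity, the usual
hydrodynamic assumption~\cite{spohn}, replaces $\mu$ by its value
$\Phi_\tau(m)$ in the homogeneous steady state of magnetization $m$. With
$x=i/\ell$ and $s=t/\ell^2$, the profile is odd and has period 2, and it solves
\begin{equation}
\partial_sm=\partial_x^2\Phi_\tau(m),\qquad m(0,s)=m(1,s)=0,\qquad
m(x,0)=1\quad(0<x<1).
\label{hydro}
\end{equation}
Thus $OP$ is a function of $t/\ell^2$. We use the following standard facts
about such equations with $\Phi$ continuous and increasing~\cite{vazquez}:
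bounded data have a unique bounded weak solution, which is continuous in time
with values in $L^2$ and obeys the comparison principle.

At criticality $\Phi_0'>0$ on $(0,1]$ and
$\Phi_0'(m)\simeq A\delta m^{\delta-1}$ for $m\to0$, where
$\delta=1+\gamma/\beta$. Let $f$ be the positive solution of
$(f^\delta)''=-f/(\delta-1)$ with $f(0)=f(1)=0$. Then
\begin{equation}
(As)^{\beta/\gamma}\,m(x,s)\to f(x)\quad\text{uniformly in $x$, as }s\to\infty .
\label{giant}
\end{equation}
This is the separable asymptotics of the porous medium equation~\cite{ap}, and
we recall the argument. The function $v=\Phi_0(m)$ obeys
$\partial_sv=k(v)\,\delta A^{1/\delta}v^{1-1/\delta}\partial_x^2v$, with
$0<k_-\le k\le k_+$ and $k(0)=1$. For $k\equiv1$ a solution is
$v_*(x,s)=Af^\delta(As)^{-\delta/(\delta-1)}$. It is concave in $x$, so
comparison gives $v_*(x,k_+s+s')\le v(x,s)\le v_*(x,k_-s)$ for a suitable
constant $s'$. In particular $v\to0$ uniformly. Restarting the comparison at a
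late time, when $k_\pm$ can be taken arbitrarily close to 1, proves
Eq.~(\ref{giant}).

For $\tau\ge0$, static scaling states that
$\Phi_{\lambda\tau}(\lambda^\beta m)=\lambda^{\beta+\gamma}\Phi_\tau(m)$.
The solution with initial amplitude $m_0$ therefore satisfies
\[
m(x,s;\tau,m_0)=\lambda^{-\beta}\,
m(x,\lambda^{-\gamma}s;\lambda\tau,\lambda^\beta m_0).
\]
Take $\lambda=s^{1/\gamma}\to\infty$. The solution on the right increases with
its last argument. It is bounded by $v_*$ as above, because $k$ is still
bounded from below. So it has a finite limit, and Eq.~(\ref{main}) follows.
Differentiating in $\tau$, as AS do, gives $c_\bot=(1-\beta)/\gamma$.
Local stationarity requires the correlation length $OP^{-\nu_\bot/\beta}$ to be
much smaller than $\ell$, that is $t\ll\ell^{z_\bot}$. At $\tau=0$,
Eq.~(\ref{main}) can be written as
$OP\sim\ell^{-\beta/\nu_\bot}(t/\ell^{z_\bot})^{-\beta/\gamma}$. It is thus
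compatible with the finite-size scaling form of CGGP, but the scaling function
diverges at small argument with a power that does not cancel $\ell$.

We now turn to a model in which nothing has to be assumed. Take the
square-lattice Ising Hamiltonian $H=-J\sum\sigma\sigma'$, an infinite drive,
and transverse exchange rates $e^{-\Delta H/2T}/\cosh^6(J/T)$. Let the rate of
the jumps along the drive tend to infinity. Each row is then uniformly
distributed given its particle number, and the $m_i$ form a Markov
chain~\cite{vbs,klsz}. Put $N=L_\parallel$, $\theta=\tanh(J/T)$,
$p(b)=(1+b)(1-\theta b)^2$, and
$(a,b,c,d)=(m_{i-1},m_i,m_{i+1},m_{i+2})$. Averaging over the two exchanged
spins and their six neighbors shows that a particle moves from row $i$ to row
$i+1$ at rate $NR_++O(1)$, and back at rate $NR_-+O(1)$, where
\[
R_\pm=\tfrac14(1\mp\theta a)\,p(\pm b)\,p(\mp c)\,(1\pm\theta d).
\]
Set $q_i=m_i-m_{i+1}$ and $\Delta m_i=q_{i-1}-q_i$. Define even polynomials
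$U,V$ by $p(\pm b)p(\mp c)=V(b,c)\pm(b-c)U(b,c)$. The spin current
$j_i=2(R_+-R_-)$ is then
\begin{equation}
j_i=(1-\theta^2ad)\,U(b,c)\,q_i-\theta\,V(b,c)\,(q_{i-1}+q_i+q_{i+1}).
\label{current}
\end{equation}
For slowly varying profiles this reduces to $\Phi_\tau'(m)q_i$, with
\begin{equation}
\Phi_\tau'(m)=(1-\theta^2m^2)^2\,[\tau+(5\theta-\theta^2)m^2],\qquad
\tau\equiv1-5\theta .
\label{phi}
\end{equation}
The critical point is $\theta=1/5$, where $\Phi_0\simeq um^3$ with $u=8/25$.
Small perturbations of wave number $k$ relax at rate $\tau k^2+\theta k^4$.
The exponents are $\beta=\nu_\bot=1/2$, $\gamma=1$, and $z_\bot=4$, as in
Ref.~\cite{jslc}, so CGGP's formula would give $OP\sim t^{-1/4}$. We prove
instead the following.

{\it There is $\tau_0>0$ with this property. Let $\ell\to\infty$ with
$N/\ell^7\to\infty$, and let $t$ and $\tau\in[0,\tau_0]$ depend on $\ell$.

(i) If $t/\ell^2\to s\in(0,\infty)$ and $\tau\to\tau_*$, then
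$OP\to\int_0^1m(x,s)\,dx$, where $m$ solves Eq.~(\ref{hydro}) with
$\Phi_{\tau_*}$ given by Eq.~(\ref{phi}).

(ii) If $t/\ell^2\to\infty$, $t/\ell^4\to0$, and $\tau t/\ell^2\to y<\infty$,
then $(\sqrt t/\ell)\,OP\to\Psi(y)$. The function $\Psi$ is positive and
vanishes at infinity, and
\begin{equation}
\Psi(0)=\frac{5\varpi^2}{4\sqrt6\,\pi^2}\approx0.355,\qquad
\varpi=2\int_0^1\frac{d\zeta}{\sqrt{1-\zeta^4}} .
\label{amp}
\end{equation}
Both limits hold in probability and in the mean.}

Limits of fourth-order equations to nonlinear diffusions are known on fixed
time intervals~\cite{cf}. Here the lattice equation has no maximum principle,
and in (ii) its errors must be controlled relative to a signal that tends to
zero. The proof has five steps. Constants $C,\kappa>0$ do not depend on $\ell$.

(a) The first step is the inequality
\begin{equation}
\langle jq\rangle\ge\kappa D,\qquad
D\equiv\big\langle(m_i^2+m_{i+1}^2)\,q_i^2+(\Delta m_i)^2\big\rangle,
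\label{diss}
\end{equation}
valid for all $m_i\in[-1,1]$ and $0\le\tau\le\tau_0$. At $\theta=1/5$ we have
exactly
\begin{align*}
U&=0.6+0.04(b^2+c^2)+0.256\,bc-0.0144\,b^2c^2,\\
e\equiv1-V&=0.36(b^2+bc+c^2)-0.1296\,b^2c^2+0.024\,bc(b^2+c^2)+0.0016\,b^3c^3 .
\end{align*}
On the square $|b|,|c|\le1$ these give $|U|\le1$ and
\[
U-0.6\ge0.03(b^2+c^2)+0.256\,bc,\qquad e\ge0.27(b^2+c^2)+0.36\,bc .
\]
Also $p(b)\ge0.64(1+b)$, so that $V\ge0.4(1-bc)\ge0.2(b-c)^2$.

Multiply Eq.~(\ref{current}) by $q_i$, use
$-2q_iq_{i+1}=(\Delta m_{i+1})^2-q_i^2-q_{i+1}^2$, and shift indices. This gives
\begin{align*}
\langle jq\rangle&=\langle Wq_i^2\rangle
+0.1\,\big\langle V(b,c)\,[(a-2b+c)^2+(b-2c+d)^2]\big\rangle,\\
W&=U-0.6-0.04\,ad\,U+0.4\,e(b,c)+0.1\,e(a,b)+0.1\,e(c,d).
\end{align*}
In half of the second average use $V\ge0.2q_i^2$, and in $W$ use
$|ad\,U|\le(a^2+d^2)/2$. The total coefficient of $q_i^2$ is then at least
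\[
10^{-3}\big[165(b^2+c^2)+400\,bc+X(a,b,c)+X(d,c,b)\big],
\]
where
\[
X(a,b,c)=7a^2+36ab+10(a-2b+c)^2\ \ge\ 10(2b-c)^2-\tfrac1{17}(10c-2b)^2 .
\]
The bracket is therefore at least
$[3551(b^2+c^2)+5520\,bc]/17\ge40(b^2+c^2)$. Keeping the other half of the
second average, we obtain
\[
\langle jq\rangle\ge0.04\,\langle(b^2+c^2)q_i^2\rangle
+0.05\,\langle V(b,c)(\Delta m_{i+1})^2\rangle .
\]
If $bc\le1/2$, then $V\ge0.2$. If $bc>1/2$, then $|c|>1/2$ and
$(\Delta m_{i+1})^2\le8c^2(q_i^2+q_{i+1}^2)$, which the first term controls.
This proves Eq.~(\ref{diss}) at $\tau=0$.

Let $\hat m_i=\max(|a|,|b|,|c|,|d|)$ and
$\hat q_i=\max(|q_{i-1}|,|q_i|,|q_{i+1}|)$. If $\hat q_i=|q_n|$ with
$|n-i|\le1$, then $\hat m_i\le4(|m_n|+|m_{n+1}|)$. Hence
$\langle\hat m^2\hat q^2\rangle\le CD$, and likewise
$\langle\hat q^4\rangle\le CD$. The linear part of $j_i$ is
$\tau q_i-\theta(\Delta m_i-\Delta m_{i+1})$. The rest and its
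$\theta$-derivative are $O(\hat m_i^2\hat q_i)$. Raising $\tau$ from zero thus
changes $\langle jq\rangle$ by $\tau\langle q^2\rangle+O(\tau D)$, and
Eq.~(\ref{diss}) persists for small $\tau\ge0$.

We record two further estimates. First, the gradients of the even polynomials
in Eq.~(\ref{current}) are $O(\hat m_i)$. Therefore
\begin{equation}
j_i=\Phi_\tau(m_i)-\Phi_\tau(m_{i+1})+w_i-w_{i+1}+r_i,\qquad
\langle|w|\rangle\le CD^{1/2},\quad\langle|r|\rangle\le CD^{3/4},
\label{split}
\end{equation}
with $w_i=-\theta V(m_i,m_i)\Delta m_i$ and $r_i=O(\hat m_i\hat q_i^2)$.
Second, $m_i|m_i|$ changes by at most $(|m_i|+|m_{i+1}|)|q_i|$ from one row to
the next. It also changes sign, because $\langle m\rangle=0$. By the Schwarz
inequality and $(b-c)^2\le2\,|\,b|b|-c|c|\,|$,
\begin{equation}
\max_im_i^4\le8\ell^2D,\qquad |m_i-m_n|^4\le C\ell\,|i-n|\,D .
\label{sob}
\end{equation}

(b) The second step disposes of the noise. The spin transferred from row $i$
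to row $i+1$, divided by $N$, is $\int_0^tj_i\,dt'+Z_i(t)$. Here $Z_i$ is a
martingale of variance at most $Ct/N$, plus a term $O(t/N)$. Similarly,
\[
d\langle m^2\rangle=-2\langle jq\rangle\,dt+O(1/N)\,dt+dY .
\]
The martingale $Y$ has jumps $O(1/N\ell)$ at total rate $O(N\ell)$, so its
variance is at most $Ct/N\ell$. We use Doob's inequality, Eq.~(\ref{diss}),
and $N\gg\ell^7$. On an event whose probability tends to one, uniformly in
$0\le t'\le t\le\ell^4$,
\begin{equation}
\langle m^2\rangle(t)+\kappa\int_{t'}^tD\le\langle m^2\rangle(t')+o(\ell^{-2}),
\qquad\langle Z^2\rangle(t)=o(1).
\label{good}
\end{equation}
From now on we consider an arbitrary sequence of trajectories satisfying
Eq.~(\ref{good}).

Put $\alpha(t)=t\langle m^2\rangle(t)/\ell^2$. Since
$\langle m^2\rangle^2\le8\ell^2D$, Eq.~(\ref{good}) on $[t/2,t]$ gives
$(\alpha(t)-1)_+^2\le C(\alpha(t/2)+1)$. Taking the supremum over
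$t\le\ell^4$ shows that $\alpha\le C$. Hence
\begin{equation}
\langle m^2\rangle(t)+\int_t^{\ell^4}D\le C\min(1,\ell^2/t).
\label{decay}
\end{equation}
The same argument bounds ${\rm E}\langle m^2\rangle$. Convergence in the mean
will therefore follow from convergence in probability.

(c) The third step is compactness. Choose times $t_\ell$ and put
$\epsilon^2=\ell^2/t_\ell$. We allow two cases: either $\epsilon=1$ and
$\tau\to\tau_*$, or $\epsilon\to0$ with $\epsilon\ell\to\infty$ and
$\tau/\epsilon^2\to y$. On the circle of length 2 define
\[
M_\ell(x,s)=\epsilon^{-1}m_{\lceil\ell x\rceil}(st_\ell),\qquad
\tilde D(s)=\ell^2\epsilon^{-4}D(st_\ell).
\]
By Eq.~(\ref{decay}), $\|M_\ell(s)\|_2^2$ and $\int\tilde D\,ds$ are bounded
on compact subsets of $s>0$, and down to $s=0$ if $\epsilon=1$.
By Eq.~(\ref{sob}),
\begin{equation}
\|M_\ell\|_\infty^4\le8\tilde D,\qquad
|M_\ell(x)-M_\ell(x')|^4\le C(|x-x'|+1/\ell)\,\tilde D .
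\label{mod}
\end{equation}
For a smooth $\varphi$, Eq.~(\ref{split}) and summation by parts give
\begin{equation}
\int M_\ell\,\varphi\,dx\,\Big|_{s'}^{s}=
\int_{s'}^s\!\!\int\epsilon^{-3}\Phi_\tau(\epsilon M_\ell)\,\varphi''\,dx\,ds+o(1).
\label{weak}
\end{equation}
Indeed, the contributions of $w$, $r$, and $Z$ are bounded by constants times
$(\epsilon\ell)^{-1}\int\tilde D^{1/2}ds$,
$\ell^{-1/2}\int\tilde D^{3/4}ds$, and
$(\epsilon\ell)^{-1}\sup\langle Z^2\rangle^{1/2}$, respectively.

Since $|\epsilon^{-3}\Phi_\tau(\epsilon M)|\le C(|M|+|M|^3)$, the integrals
$\int M_\ell\varphi$ are asymptotically equicontinuous in $s$. A subsequence
therefore converges to some $M$, locally uniformly in $s$, in the norm
$\|h\|_{-1}=\sup_\psi\int h\psi/\|\psi'\|_2$ on functions of zero mean.
Mollifying in $x$ and using Eq.~(\ref{mod}) upgrades this to convergence in
$L^4_{\rm loc}(ds;L^\infty)$. We can thus pass to the limit in
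Eq.~(\ref{weak}). For $\epsilon\to0$ the terms beyond cubic order are
$O(\epsilon M_\ell^4)$, because $|\epsilon M_\ell|\le1$. The limit solves
\[
\partial_sM=\partial_x^2\Phi(M),
\]
with $\Phi=\Phi_{\tau_*}$ in the first case and $\Phi(M)=yM+uM^3$ in the
second. Any two such solutions obey
\begin{equation}
\frac{d}{ds}\|M_1-M_2\|_{-1}^2=
-2\int[\Phi(M_1)-\Phi(M_2)](M_1-M_2)\,dx\le0 .
\label{contr}
\end{equation}

The limit $M$ is bounded at almost every time. By Eq.~(\ref{contr}) it
coincides afterwards with the bounded weak solution, so it is continuous in
$L^2$ for $s>0$. Along a further subsequence the norms $\|M_\ell(s)\|_2$
converge for almost every $s$. By Eq.~(\ref{good}) they are nonincreasing up
to $o(1)$, so they converge locally uniformly. Hence $M_\ell(s)\to M(s)$ in
$L^2$, and
\[
\epsilon^{-1}OP(st_\ell)\to\tfrac12\int|M(x,s)|\,dx,
\]
locally uniformly in $s>0$. For $\epsilon=1$, Eq.~(\ref{contr}) identifies $M$
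with the solution of Eq.~(\ref{hydro}). This proves (i).

(d) The fourth step is the stability of the separable profile. Take $f$ with
$\delta=3$, extend it to an odd function of period 2, and put $G=f^3$, so that
$G''=-f/2$. Near its zeros $|f|\sim|x|^{1/3}$, so $f^{-2}$ is integrable.
For a limit $M$ of the second kind let $F=\sqrt{us}\,M$, and let
\[
\rho(s)=\min_{x_0}\|F(\cdot,s)-f(\cdot-x_0)\|_{-1}.
\]
We claim that there are constants $\rho_*,C_1>0$ such that
\begin{equation}
\rho\le\rho_*\ \text{on }(0,s_0]\quad\Longrightarrow\quad
\rho(s)\le C_1ys\ \text{on }(0,s_0].
\label{stab}
\end{equation}

At a given time translate the minimizer to $x_0=0$ and write $h=F-f$. Then
$\int h=0$. Minimality gives $\int hG'=0$, because $-(2G')''=f'$. From
$s\,\partial_sF=F/2+(F^3+ysF)''$ we get, for almost every $s$,
\begin{equation}
\frac s2\frac{d\rho^2}{ds}=\frac{\rho^2}2-Q-ys\int(f+h)h,\qquad
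Q=\int\omega h^2,\quad\omega=3f^2+3fh+h^2\ge\tfrac34f^2 .
\label{rho}
\end{equation}

To bound $Q$, consider the periodic eigenvalue problem
$-\psi''=\lambda\psi/f^2$. It has the eigenfunctions $1$ and $G'$, with
$\lambda=0$ and $1/6$. On the subspace $\psi(0)=\psi(1)=0$, of codimension two,
\[
\int\big(\psi'^2-\psi^2/2f^2\big)=\int G^2\,[(\psi/G)']^2\ge0 .
\]
By the min--max principle all other eigenvalues are at least $1/2$.
Subtracting from $\psi$ its components along $1$ and $G'$ leaves $\int h\psi$
unchanged and does not increase $\|\psi'\|_2$. In computing $\|h\|_{-1}$ we
may therefore assume that $\|\psi'\|_2=1$ and $\int\psi^2/f^2\le2$. Such a
$\psi$ also vanishes somewhere, so $|\psi|\le1$.

Outside the set $B=\{|h|>|f|/4\}$ we have $\omega\ge9f^2/4$. The Schwarz
inequality now gives
\[
\rho^2\le Q\,\sup_\psi\int\frac{\psi^2}{\omega}
\le Q\Big(\frac89+\frac43\int_Bf^{-2}\Big).
\]
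Moreover $Q\ge\frac3{64}\int_Bf^4$. Since $f^{-2}$ is integrable and $f\ne0$
almost everywhere, there is $\rho_*>0$ such that $Q\le\rho_*^2$ forces
$\int_Bf^{-2}\le1/12$, and hence $Q\ge\rho^2$. If $Q>\rho_*^2$, the same
conclusion is immediate for $\rho\le\rho_*$.

The last term of Eq.~(\ref{rho}) is at most
$ys|\int fh|\le CysQ^{1/2}\le Q/4+C(ys)^2$. Thus, while $\rho\le\rho_*$,
\[
s\,\frac{d\rho^2}{ds}\le-\frac{\rho^2}2+C(ys)^2 .
\]
Integrating from $s=0$ proves Eq.~(\ref{stab}).

(e) It remains to show that the lattice gas stays near this profile. Let
$T_\ell$ be the times in (ii); note that $\tau\to0$. Let $\rho_\ell(t)$ be the
$\|\cdot\|_{-1}$ distance of $\sqrt{ut}\,m(t)/\ell$ from the translates of
$f$. By Eq.~(\ref{giant}) there is $s_1$ such that the solution of
Eq.~(\ref{hydro}) at $\tau=0$ has distance less than $\rho_*/2$ for all
$s\ge s_1$. Fix $s_0\in(0,1]$ with $C_1ys_0<\rho_*$. We claim that
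$\rho_\ell<\rho_*$ on $[s_1\ell^2,s_0T_\ell]$ for all large $\ell$.

If not, let $t_\ell$ be the first time in this interval at which
$\rho_\ell\ge\rho_*$, along a subsequence. The first case of (c) implies
$t_\ell/\ell^2\to\infty$. The second case of (c) then produces a limit with
parameter $y'\le ys_0$. This limit has $\rho\le\rho_*$ on $(0,1]$ and
$\rho(1)=\rho_*$. But Eq.~(\ref{stab}) gives $\rho(1)\le C_1y'<\rho_*$, a
contradiction.

Now apply (c) with $t_\ell=T_\ell$. By the claim and Eq.~(\ref{stab}), every
limit $M$ lies within $Cy\sqrt s$ of a translate of $f/\sqrt{us}$ for
$s\le s_0$. This distance vanishes as $s\to0$. By Eq.~(\ref{contr}), all
limits therefore coincide up to translation. This proves the convergence in
(ii), with $\Psi(y)=\frac12\int|M(x,1)|\,dx$.

For $y=0$ we have $M=f/\sqrt{us}$. For $y>0$, $M$ is the limit of the
solutions started from $f/\sqrt{us'}$ at times $s'\to0$. It is thus
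nonnegative on $(0,1)$, and $\Psi(y)>0$ by the strong maximum principle.
Integrating Eq.~(\ref{contr}) over $[1/2,1]$ with $M_2=0$ gives
$\Psi(y)^2\le C/y$. Finally, with $f_0=\max f$, the equation for $G$ has the
first integral $G'^2=\frac34(f_0^4-f^4)$. Hence
\[
\frac12=2\sqrt3\,f_0\int_0^1\frac{\zeta^2\,d\zeta}{\sqrt{1-\zeta^4}}
=\frac{\sqrt3\,\pi f_0}{\varpi},\qquad
\int_0^1f=4G'(0)=2\sqrt3\,f_0^2=\frac{\varpi^2}{2\sqrt3\,\pi^2}.
\]
Dividing the last expression by $\sqrt u$ gives Eq.~(\ref{amp}) and completes
the proof.

The proof covers only the fast-rate model at $T\ge T_c$, and the condition
$N\gg\ell^7$ is not meant to be optimal. For the Metropolis dynamics simulated
by AS, Eq.~(\ref{bound}) is rigorous, whereas Eq.~(\ref{main}) rests on the
two assumptions stated above. The predictions for the decay exponent and for
$c_\bot$, listed in this order, become
\begin{center}
\begin{tabular}{lccc}
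\hline
Theory & AS & CGGP & Eq.~(\ref{main})\\
\hline
Ref.~\cite{jslc} & $3/4,\ 3/4$ & $1/4,\ 1/4$ & $1/2,\ 1/2$\\
Ref.~\cite{garrido} & $0.26,\ 0.53$ & $0.13,\ 0.27$ & $0.25,\ 0.55$\\
\hline
\end{tabular}
\end{center}
The last entry uses $\beta\approx0.315$, $\nu_\bot\approx0.626$, and
$z_\bot\approx3.984$, as quoted in Ref.~\cite{basu}. The first row ignores
possible logarithmic corrections in two dimensions.

At infinite drive AS measured $0.254(15)$ and $0.516(15)$. The value of
$c_\bot$ is now close to both predictions, so the factor of two left open by
CGGP disappears. The value $z\approx2$ of Ref.~\cite{reply} is $z_\bot-2$.
It is expected in both theories and carries no information on $z_\parallel$.
AS also report that the power law sets in only for $t\ge10^5$, and they
attribute the relaxation to a diffusion-like process across the drive. This
fits Eq.~(\ref{hydro}), since their lattices have $\ell^2$ between $10^4$ and
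$3\times10^5$.

The agreement of $0.254(15)$ with $1/4$ gives no support to Ref.~\cite{jslc},
whose asymptotic prediction is $1/2$. If the measured slope is asymptotic, it
favors Ref.~\cite{garrido}. It may not be, because even in the model solved
here the slope passes through $1/4$ on its way from $0$ to $1/2$. To decide
the universality class by this method, one should collapse the data against
$t/L_\bot^2$ and follow the slope until $OP\ll1$.

\end{document}
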